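\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bna}{B_{\epsilon,n}(x)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Entry times without regularity]{Entry times for dynamical balls without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that entry times to Bowen balls are asymptotically exponential, for almost every centre and almost every small radius, for every $\alpha$-mixing measure whose $n$-cylinders have diameters $\gamma_n$ with $\sum_n\gamma_n\log n/n<\infty$. Neither a mixing rate nor regularity of the measure is needed. The condition on the diameters is sharp, and exceptional radii do occur. For finite entropy, exponential mixing forces the parameter of the law to tend to one, and no subexponential rate does. For Young towers an integrable return time suffices for the exponential law.
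\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time an orbit needs to enter a dynamical ball (Bowen ball). For cylinder sets the corresponding question is well understood. Following the method of Galves and Schmitt~\cite{GS}, Abadi and Saussol~\cite{AS1} showed that for every $\alpha$-mixing measure the entry time to a long cylinder $A$ is nearly exponential, with a parameter $\lambda_A\mu(A)$. They later showed that $\lambda_A\to1$ at almost every point if the mixing rate is polynomial~\cite{AS2}.

A Bowen ball is in general not a union of cylinders of a fixed length, and its boundary has to be controlled. Haydn and Yang~\cite{HY1} obtained the exponential law when $\alpha(n)=\OO(n^{-2-\kappa})$, the cylinders shrink at least polynomially, and all annuli as thin as an $N$-cylinder have measure $\OO(N^{-3-\zeta})$. For Young towers they required polynomial tails with power above $5+\sqrt{15}$. In~\cite{HY2} they proved the Poisson law for $\phi$-mixing measures with $\phi(n)=\OO(n^{-2-\kappa})$ and annuli of measure $\OO(N^{-1-\zeta})$. For geometric balls it is known that hypotheses on annuli can be traded for a choice of radii; see P\`ene and Saussol~\cite{PS} and especially Pawelec, Urba\'nski and Zdunik~\cite{PUZ}.

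We remove the mixing rate and the annulus condition at the price of a null set of radii. Like the last two papers we select radii. The quantity we control, however, is the distribution of the closest approach of a long orbit to the centre, rather than the measure of an annulus. This makes the argument insensitive to the clustering of visits, which can be severe when the mixing is slow.

One might hope for a complete analogue of the cylinder theory: an exponential law at every small radius as soon as the cylinders shrink, with parameter one under polynomial mixing. We show that each part of this is false, and we find the thresholds for the diameters and for the mixing rate.

The results are stated in Section~\ref{s.results}. Entry times are treated in Section~\ref{s.entry}, return times in Section~\ref{s.return} and towers in Section~\ref{s.towers}. Section~\ref{s.examples} contains the counterexamples.

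\section{Main results}\label{s.results}

Except in Section~\ref{s.towers}, a \emph{system} consists of a continuous map $T$ of a compact metric space $(X,d)$, an invariant Borel probability $\mu$ which is not a point mass, and a finite or countable Borel partition $\A$ with the following two properties. The supremum $\gamma_n$ of the diameters of the elements of $\A^n=\bigvee_{j=0}^{n-1}T^{-j}\A$ (the $n$-cylinders) tends to zero, and
\begin{equation}\label{mix}
|\mu(A\cap T^{-n-k}A')-\mu(A)\mu(A')|\le\alpha(k)
\end{equation}
for all $n$, $A\in\sigma(\A^n)$ and $A'\in\sigma(\bigcup_j\A^j)$, where $\alpha(k)$ decreases to zero.

Since $\gamma_n\to0$, the set $A'$ can be any Borel set. So $\mu$ is ergodic. Its entropy $h(\mu)$ is positive, because the tail $\sigma$-algebra is trivial.

Put $d_n(x,y)=\max_{0\le k<n}d(T^kx,T^ky)$ and $\bna=\{y:d_n(x,y)<\epsilon\}$. For a set $B$ of positive measure let $\mu_B$ be the conditional measure, let $\tau_B(y)=\min\{j\ge1:T^jy\in B\}$, and define
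$$
m_B=\min\{j:\mu(\tau_B>j)\le e^{-1}\},\qquad \lambda_B=\frac1{m_B\,\mu(B)},
$$
$$
\Err(B)=\sup_{t\ge0}\Big|\mu\Big(\tau_B>\frac t{\lambda_B\mu(B)}\Big)-e^{-t}\Big|.
$$
From $\mu(\tau_B\le j)\le j\mu(B)$ we get $\lambda_B<2$. Nothing is lost by this normalisation: if $\tau_{B_n}/c_n$ converges to the standard exponential law for some constants $c_n$, then $m_{B_n}/c_n\to1$ and $\Err(B_n)\to0$.

\begin{thm}\label{t.main}
For every system there is an $\epsilon_0>0$ such that $\Err(\bna)\to0$ as $n\to\infty$:
\begin{enumerate}
\item[(i)] for Lebesgue almost every $\epsilon<\epsilon_0$ and $\mu$-almost every $x$, if
\begin{equation}\label{D}
\sum_n\frac{\gamma_n\log n}{n}<\infty;
\end{equation}
\item[(ii)] for every $\epsilon<\epsilon_0$ outside a set of Hausdorff dimension zero and $\mu$-almost every $x$, if $\gamma_n=\OO(n^{-a})$ for some $a>0$;
\item[(iii)] for every $x\in\supp\mu$ and almost every $\epsilon<\epsilon_0$, if $\sum_n\gamma_n<\infty$.
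\end{enumerate}
\end{thm}

Here and below the null set for the second variable may depend on the first. Condition~\eqref{D} holds if $\gamma_n=\OO((\log n)^{-p})$ with $p>2$. The next result shows in particular that $p=2$ is not enough.

\begin{thm}\label{t.sharp}
There are systems with a finite partition and $\alpha\equiv0$ of the following two kinds.
\begin{enumerate}
\item[(i)] Let $g_n>0$ be any sequence decreasing to zero with $ng_n$ nondecreasing and $\sum_ng_n\log n/n=\infty$. One can have $\gamma_n=\OO(g_n)$ and $\limsup_n\Err(\bna)>0$ for every $\epsilon\in(0,1)$ and almost every $x$.
\item[(ii)] One can have exponentially decaying $\gamma_n$ and $\limsup_n\Err(\bna)>0$ for every $\epsilon$ in a residual subset of $(0,1)$ and almost every $x$.
\end{enumerate}
\end{thm}

We next give error terms, and a criterion for a prescribed radius.

\begin{thm}\label{t.rate}
{\rm(i)} If $\alpha(n)=\OO(n^{-\kappa})$ and $\gamma_n=\OO(n^{-a})$ with $\kappa,a>0$, then for almost every $\epsilon<\epsilon_0$ and almost every $x$
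$$
\Err(\bna)=\OO\big(\mu(\bna)^\omega\big),\qquad \omega=\min\{1,a,\kappa\}/13 .
$$
{\rm(ii)} Let $\epsilon>0$ and $x\in\supp\mu$. Suppose that for some $\zeta>0$ and $0<\eta<\min\{1,\zeta\}$
$$
\sup_z\mu\{y:|d(z,y)-\epsilon|\le2\gamma_N\}=\OO(N^{-1-\zeta}),\qquad n=\OO\big(\mu(\bna)^{-\eta}\big).
$$
Then $\Err(\bna)\to0$. If also $\alpha(n)=\OO(n^{-\kappa})$ for some $\kappa>0$, then $\Err(\bna)=\OO(\mu(\bna)^\omega)$ for some $\omega>0$.
\end{thm}

The implied constants depend on $\epsilon$ and $x$, and we do not claim that $\omega$ is optimal. The condition on $n$ in (ii) holds for almost every $x$ when $\epsilon<\epsilon_0$ (Lemma~\ref{l.BK}). The proofs of Theorems 1 and 2 of~\cite{HY1} cover the range $\zeta>2$, $\kappa>2$, $\eta<\frac12$ of (ii).

By Lemma~\ref{l.return}, Theorems~\ref{t.main} and~\ref{t.rate} carry over to return times with no further hypotheses. It remains to decide whether $\lambda_B\to1$. As in~\cite{HY2} we call $\mu$ \emph{$\phi$-mixing} if the right side of~\eqref{mix} can be replaced by $\phi(k)\mu(A')$, where $\phi(k)$ decreases to zero.

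\begin{thm}\label{t.lambda}
{\rm(i)} Assume \eqref{D} and $h(\mu)<\infty$. Suppose that $\alpha$ decays exponentially, or that $\mu$ is $\phi$-mixing at any rate. Then for almost every small $\epsilon$ and almost every $x$ the balls $B=\bna$ satisfy $\lambda_B\to1$. Moreover $\mu(B)\tau_B$ converges to the standard exponential law under both $\mu$ and $\mu_B$, and under $\mu$ the visiting times, multiplied by $\mu(B)$, converge to a Poisson process of rate one.

{\rm(ii)} Let $\bar\alpha(k)>0$ decrease to zero with $\frac1k\log\bar\alpha(k)\to0$. There is a system with a finite partition, $\gamma_n\le2^{1-n}$ and $\alpha\le\bar\alpha$, such that $\liminf_n\lambda_{\bna}=0$ for every small $\epsilon$ and almost every $x$.
\end{thm}

The positive results rest on one inequality, which holds in every system. Put
$$
\Phi_{n,L}(\epsilon,\delta,x)=\mu\Big\{y:\Big|\min_{1\le j\le L}d_n(x,T^jy)-\epsilon\Big|\le\delta\Big\}.
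$$

\begin{thm}\label{t.tech}
There is an absolute constant $C_1$ with the following property. If $B=\bna$ has positive measure and $m=m_B$, then for all integers $N\ge1$ and $1\le L<m$
$$
\Err(B)\le C_1\left(\frac Lm+\frac{m^2}{L^2}\Big(\Phi_{n,L}(\epsilon,2\gamma_N,x)+\alpha(N)+\frac{n+2N}L\Big)\right).
$$
\end{thm}

\section{Distribution of the first entry time}\label{s.entry}

We prove three lemmata and then Theorems~\ref{t.tech}, \ref{t.main} and~\ref{t.rate}. The first lemma fixes $\epsilon_0$ and $c$. Its two parts follow Brin and Katok~\cite{BK} and Abadi and Saussol~\cite{AS1} respectively. We give the proof because we need it without continuity or finite entropy.

\begin{lemma}\label{l.BK}
Let $T$ be a Borel map of $X$ and let $\mu$ be ergodic with positive entropy. There are $\epsilon_0,c>0$ such that for almost every $x$ and all large $n$
$$
0<\mu(\bna)\le e^{-cn}\qquad\text{for all }0<\epsilon\le2\epsilon_0 .
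$$
Moreover $\sup_x\mu(\tau_{B_{\epsilon_0,n}(x)}\le n/2)\to0$.
\end{lemma}

\begin{proof}
Positivity holds because $(X,d_n)$ is separable. Take a finite partition $\cP$ with null boundaries and entropy $h=h_\mu(T,\cP)>0$. Choose $\eta>0$ so that Hamming balls of radius $\eta n$ in $\cP^n$ have at most $e^{hn/8}$ elements. Choose $\epsilon_0$ so that $\mu\{x:B(x,2\epsilon_0)\not\subset\cP(x)\}<\eta$. By the ergodic theorem, for almost every $x$ and large $n$, the Hamming ball around $\cP^n(x)$ covers $B_{2\epsilon_0,n}(x)$.

Call an element of $\cP^n$ heavy if its measure exceeds $e^{-hn/4}$. At most $e^{3hn/8}$ elements have a heavy element in their Hamming ball. Those among them of measure at most $e^{-hn/2}$ have total measure at most $e^{-hn/8}$. By the Borel--Cantelli lemma and the Shannon--McMillan--Breiman theorem, the Hamming ball around $\cP^n(x)$ eventually contains no heavy element. This gives the first claim with $c=h/8$.

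Now let $l=\lfloor n/2\rfloor$ and $G=\{y:\mu(B_{2\epsilon_0,l}(y))\le e^{-cl}\}$. If $T^jy\in B_{\epsilon_0,n}(x)$ with $1\le j\le l$, then $T^ly\in B_{\epsilon_0,l}(T^{l-j}x)$. Each of these $l$ balls either misses $G$ or has measure at most $e^{-cl}$. So the probability in question is at most $\mu(G^c)+le^{-cl}$, which tends to zero.
\end{proof}

The next two lemmata use the block method of~\cite{GS,AS1}. Let $(Y_j,Y_j')_{j\ge1}$ be a stationary sequence of pairs of real random variables with $|Y_j-Y_j'|\le\delta$. Let $g\ge1$ be an integer, and suppose that $|\PP(A\cap A')-\PP(A)\PP(A')|\le\alpha$ whenever, for some $i$, the event $A$ is determined by $(Y_j')_{j\le i}$ and $A'$ by $(Y'_j)_{j>i+g}$. Assume that $\tau=\min\{j:Y_j<\epsilon\}$ is almost surely finite. Put $q(u)=\PP(\tau>u)$ and $m=\min\{j:q(j)\le e^{-1}\}$. Fix an integer $1\le L<m$ and write
$$
M=\min_{j\le L}Y_j,\qquad \beta=\PP(|M-\epsilon|\le2\delta)+\alpha+\frac gL .
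$$

\begin{lemma}\label{l.blocks}
Let $H_i=\{Y_j\ge\epsilon\text{ for }iL<j\le(i+1)L\}$. For every set $I$ of $k$ nonnegative integers,
$$
\Big|\PP\Big(\bigcap_{i\in I}H_i\Big)-q(L)^k\Big|\le67k\beta .
$$
\end{lemma}

\begin{proof}
We may assume $\beta\le1/16$. We first bound $p=\PP(\tau\le g)$. Let $K=\lfloor1/(8\beta)\rfloor$, so that $K\ge1/(16\beta)$ and $2Kg\le L$. If $M>\epsilon+2\delta$, then $Y_j'>\epsilon+\delta$ throughout each interval $(2ig,(2i+1)g]$, $0\le i<K$. For a single interval this has probability at most $1-p$. As $q(L)>e^{-1}$, mixing gives
$$
e^{-1}-\beta\le(1-p)^K+K\alpha\le e^{-pK}+\tfrac18 .
$$
Hence $e^{-pK}>e^{-2}$ and $p\le32\beta$.

Let $H_i'=\{Y_j'\ge\epsilon\text{ for }iL<j\le(i+1)L-g\}$. The events $H_0$ and $H_0'$ can differ only if $|M-\epsilon|\le\delta$, or if $Y_j<\epsilon$ for some $j\in(L-g,L]$. Thus $\PP(H_i\triangle H_i')\le33\beta$. By mixing, $|\PP(\bigcap_IH_i')-\PP(H_0')^k|\le k\alpha$. Removing the primes changes each of the two terms by at most $33k\beta$.
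\end{proof}

\begin{lemma}\label{l.exp}
With $r=m/L$ one has $\sup_{t\ge0}|q(tm)-e^{-t}|\le C_1(r^{-1}+r^2\beta)$ for an absolute constant $C_1$.
\end{lemma}

\begin{proof}
We may assume that $\eta=4/r+134r^2\beta$ is below a small absolute constant. Write $q(L)=e^{-\theta}$. The integer $k=\lceil r\rceil-1$ satisfies $k\ge r/2$ and $kL<m$. Lemma~\ref{l.blocks} gives $e^{-\theta k}\ge e^{-1}-67r\beta\ge e^{-2}$, so $\theta\le4/r$.

By the same lemma and the monotonicity of $q$, we have $|q(uL)-e^{-\theta u}|\le\theta+67(u+1)\beta$ for all real $u\ge0$. Therefore
$$
|q(tm)-e^{-\theta rt}|\le\eta\qquad(0\le t\le r).
$$
Since $q(m)\le e^{-1}<q(tm)$ for $t<1$, it follows that $|e^{-\theta r}-e^{-1}|\le\eta$. Thus $\theta r=1+\OO(\eta)$, and $|q(tm)-e^{-t}|=\OO(\eta)$ for $t\le r$. For $t>r$ both $q(tm)$ and $e^{-t}$ are at most $e^{-r}+\OO(\eta)=\OO(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.tech}]
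Every $(n+N)$-cylinder has $d_n$-diameter at most $\gamma_N$. So $D=d_n(x,\cdot)$ is within $\gamma_N$ of a function $D'$ which is constant on these cylinders. Apply Lemma~\ref{l.exp} to $Y_j=D\circ T^j$ and $Y'_j=D'\circ T^j$, with $\delta=\gamma_N$, $g=n+2N$ and $\alpha=\alpha(N)$.
\end{proof}

For every Borel measure $\nu$ on the line that is finite on bounded sets, Fubini's theorem gives
\begin{equation}\label{fubini}
\int\Phi_{n,L}(\epsilon,\delta,x)\,d\nu(\epsilon)\le\sup_u\nu([u-\delta,u+\delta]).
\end{equation}
The point is that this bound does not grow with $L$ or $n$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
(i) For $l\in\mathbb N$ put
$$
S_l(\epsilon,x)=\sum_{i\ge1}\ \sum_{n\le li}\Phi_{n,2^{i+l}}(\epsilon,2\gamma_{2^i},x).
$$
By \eqref{fubini}, $\int S_l\,d\epsilon\le4l\sum_ii\gamma_{2^i}$. This is finite by \eqref{D} and Cauchy condensation. So for almost every $(\epsilon,x)$ all the $S_l$ are finite.

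Fix such a pair with $\epsilon<\epsilon_0$ and with $x$ as in Lemma~\ref{l.BK}. Then $m=m_{\bna}\ge\frac12e^{cn}$ for large $n$. Fix integers $k\ge1$ and $l>1/c$. For large $n$ define $i$, $N$ and $L$ by
\begin{equation}\label{choice}
N=2^i,\qquad L=2^{i+l},\qquad 2^k\le m/L<2^{k+1}.
\end{equation}
Then $i\to\infty$, and eventually $n\le li$. So $\Phi_{n,L}(\epsilon,2\gamma_N,x)$ is a term in the tail of the convergent series $S_l$, and tends to zero. Also $\alpha(N)\to0$ and $n/L\to0$. Theorem~\ref{t.tech} gives
$$
\limsup_n\Err(\bna)\le C_1\big(2^{-k}+4^{k+1}2^{1-l}\big).
$$
Let $l\to\infty$ and then $k\to\infty$.

(ii) Let $E_l$ be the Borel set of those $\epsilon$ for which $\int S_l(\epsilon,x)\,d\mu(x)=\infty$. If $E_l$ had positive dimension, Frostman's lemma would give $s>0$ and a probability $\nu$ on $E_l$ with $\nu(I)=\OO(|I|^s)$ for all intervals $I$. Then \eqref{fubini} would give $\iint S_l\,d\mu\,d\nu=\OO(\sum_ii2^{-ias})<\infty$, a contradiction. So $\bigcup_lE_l$ has dimension zero, and outside it the argument of (i) applies.

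(iii) In $S_l$ replace the range $n\le li$ by $n\le2^i$. For every $x$ we then have $\int S_l\,d\epsilon\le4\sum_i2^i\gamma_{2^i}<\infty$. If $x\in\supp\mu$, the open set $B=\bna$ has positive measure, and
$$
1-e^{-1}\le\big\lceil m/\lfloor n/2\rfloor\big\rceil\,\mu(\tau_B\le n/2).
$$
By Lemma~\ref{l.BK} this forces $m/n\to\infty$. So with the choice \eqref{choice} we have $n=o(2^i)$, and we conclude as in (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rate}]
Write $B=\bna$ and $m=m_B$, and recall that $1/m<2\mu(B)$.

(i) Let $b=\min\{1,a,\kappa\}$. By \eqref{fubini} the series
$$
\sum_i2^{ib/2}\sum_{n\le i^2}\Phi_{n,4^i}(\epsilon,2\gamma_{2^i},x)
$$
converges for almost every $(\epsilon,x)$. Take the largest $i$ with $2^{i(2+b/6)}\le m$, and put $N=2^i$, $L=4^i$. By Lemma~\ref{l.BK}, eventually $n\le i^2$. The inner bracket in Theorem~\ref{t.tech} is then $\OO(2^{-ib/2})$, while $m/L$ is comparable to $2^{ib/6}$. Hence $\Err(B)=\OO(2^{-ib/6})=\OO(m^{-b/13})$.

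(ii) We have $n=\OO(m^\eta)$, so $m\to\infty$. The event defining $\Phi_{n,L}(\epsilon,2\gamma_N,x)$ requires $|d(T^kx,T^{k+j}y)-\epsilon|\le2\gamma_N$ for some $k<n$ and $j\le L$. So its measure is $\OO(nLN^{-1-\zeta})$. Take $N=\lceil m^{1-\xi}\rceil$ with $\xi>0$ small, and $L=\lceil m/r\rceil$ with $2\le r\le m$. Theorem~\ref{t.tech} gives
$$
\Err(B)=\OO\big(r^{-1}+r^3m^{-\xi}+r^2\alpha(N)\big).
$$
For the first claim let $n\to\infty$ and then $r\to\infty$. For the second let $r$ be a small power of~$m$.
\end{proof}

\section{Distribution of return times}\label{s.return}

Here we pass to return times and prove Theorem~\ref{t.lambda}(i). Invariance gives, for every integer $j\ge0$,
\begin{equation}\label{kac}
\mu(\tau_B\le j)=\mu(B)\int_0^j\mu_B(\tau_B>u)\,du .
\end{equation}
The following is a quantitative form of the relation between entry and return times in~\cite{HLV,AS1}.

\begin{lemma}\label{l.return}
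If $\mu(B)>0$ and $t\ge\sqrt{\Err(B)}$, then
$$
\Big|\mu_B\Big(\tau_B>\frac t{\lambda_B\mu(B)}\Big)-\lambda_Be^{-t}\Big|\le7\lambda_B\sqrt{\Err(B)} .
$$
\end{lemma}

\begin{proof}
The function $G(t)=\lambda_B^{-1}\mu_B(\tau_B>tm_B)$ is nonincreasing. The distribution function of $\tau_B$ under $\mu$ has jumps of size at most $2\Err(B)$. So \eqref{kac} gives $|\int_0^tG-(1-e^{-t})|\le3\Err(B)$ for all $t\geq 0$. Put $s=\sqrt{\Err(B)}$. Then $G(t)$ lies between the averages of $G$ over $[t,t+s]$ and $[t-s,t]$, and both averages are within $s+6\Err(B)/s=7s$ of $e^{-t}$.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem~\ref{t.lambda}(i) and write $h=h(\mu)$. We use two known results on ergodic measures of continuous maps. For almost every $x$, the upper and lower limits in $n$ of
$$
-\frac1n\log\mu(\bna)\qquad\text{and}\qquad\frac1n\log\tau_{\bna}(x)
$$
increase to $h$ as $\epsilon\downarrow0$. See~\cite{BK} for the first and~\cite{DW,Var} for the second. The two lower limits do not increase when $x$ is replaced by $Tx$. So they are almost everywhere equal to constants, which we denote by $h_1(\epsilon)$ and $h_2(\epsilon)$.

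\begin{lemma}\label{l.outer}
Let $\rho>0$ and $N=N(n)=\lceil e^{\rho n}\rceil$. Let $B^+$ be the union of the $(n+N)$-cylinders that meet $B=\bna$. For almost every $(\epsilon,x)$ one has $\mu(B^+)\le2\mu(B)$ for all large $n$.
\end{lemma}

\begin{proof}
The function $\Lambda_n(\epsilon)=-\log\mu(\bna)$ is nonnegative and nonincreasing. For almost every $x$ and every $\epsilon'>0$,
$$
\int_{\epsilon'}^\infty\big(\Lambda_n(\epsilon)-\Lambda_n(\epsilon+\gamma_N)\big)\,d\epsilon\le\gamma_N\Lambda_n(\epsilon')=\OO(n\gamma_{N(n)}).
$$
This is summable in $n$ by \eqref{D}, so the integrand tends to zero for almost every $\epsilon$. It remains to note that $B^+\subset B_{\epsilon+\gamma_N,n}(x)$.
\end{proof}

\begin{lemma}\label{l.short}
For almost every small $\epsilon$ and almost every $x$, the balls $B=\bna$ satisfy $\limsup_n\mu_B(\tau_B\le t/\mu(B))\le2t$ for all $t>0$.
\end{lemma}

\begin{proof}
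By compactness there are $q$ and a finite partition $\cP$ into unions of $q$-cylinders whose elements have diameter less than $\epsilon_0/4$. Let $l=\lfloor\theta n\rfloor$ with $0<\theta<1/8$. If $\alpha$ decays exponentially, take $\theta$ so small that $|\cP|^l\alpha(\lfloor n/4\rfloor)$ does too. Apply Lemma~\ref{l.outer} with $\rho=c\theta/2$, and put $g=n+2N$ and $L=\lfloor t/\mu(B)\rfloor$. Then $ge^{-cl}$ decays exponentially, and $L>g$ for large $n$.

For $P\in\cP^l$ let $P^*$ be the union of the elements of $\cP^l$ at $d_l$-distance less than $\epsilon_0/2$ from $P$. Let $\epsilon<\epsilon_0/4$. If $P$ meets $B$, then $B\subset P^*\subset B_{2\epsilon_0,l}(x)$, and so $\mu(P^*)\le e^{-cl}$ for large $n$.

Take $\epsilon$ so small that $h_2(2\epsilon)>0$. If $y,T^jy\in B$ with $1\le j<n/2$, then $T^jx\in B_{2\epsilon,\lfloor n/2\rfloor}(x)$, which is impossible for large $n$. So there are no returns to $B$ before time $n/2$.

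\emph{The $\phi$-mixing case.} By inclusion--exclusion and invariance,
$$
\mu(B\cap\{\tau_B\le L\})=\mu\Big(T^{-L}B\cap\bigcup_{j=1}^LT^{-(L-j)}B\Big).
$$
The terms with $j<n/2$ contribute nothing. In the union replace $B$ by $P^*$ (for one $P$ that meets $B$) when $n/2\le j<g$, and by $B^+$ when $j\ge g$. The resulting set lies in $\sigma(\A^{L-\lfloor n/4\rfloor})$. Hence
$$
\mu_B(\tau_B\le L)\le ge^{-cl}+2t+\phi(\lfloor n/4\rfloor).
$$

\emph{The exponential case.} Returns at times $g\le j\le L$ have $\mu_B$-probability at most $(t\mu(B^+)+\alpha(N))/\mu(B)$. This is at most $2t+o(1)$, because $\mu(B)\ge e^{-(h+1)n}$ for large $n$.

A point of $B$ which returns at a time $n/2\le j<g$ lies in
$$
Z_n=\bigcup_{P:\,\mu(P^*)\le e^{-cl}}\Big(P\cap\bigcup_{n/2\le j<g}T^{-j}P^*\Big).
$$
This set depends on neither $x$ nor $\epsilon$, and for some $\xi>0$
$$
\mu(Z_n)\le ge^{-cl}+|\cP|^l\alpha(\lfloor n/4\rfloor)=\OO(e^{-3\xi n}).
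$$
Take $\epsilon$ so small that $h_1(2\epsilon)>h-\xi$. Then almost every $x$ eventually lies in
$$
G_n=\{x:\ \mu(\bna)\ge e^{-(h+\xi)n},\ \ \mu(B_{2\epsilon,n}(x))\le e^{-(h-\xi)n}\}.
$$
Any ball $B_{\epsilon,n}(y)$ that meets $G_n$ has measure at most $e^{-(h-\xi)n}$. By Fubini's theorem,
$$
\int_{G_n}\mu_{\bna}(Z_n)\,d\mu(x)\le e^{(h+\xi)n}\int_{Z_n}\mu(G_n\cap B_{\epsilon,n}(y))\,d\mu(y)=\OO(e^{-\xi n}).
$$
This is summable, so $\mu_B(Z_n)\to0$ for almost every $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lambda}(i)]
By \eqref{kac} and Lemma~\ref{l.short},
$$
t(1-2t)-o(1)\le\mu(\tau_B\le t/\mu(B))\le t .
$$
By Theorem~\ref{t.main}(i) the middle term is $1-e^{-\lambda_Bt}+o(1)$. So every limit point $\lambda$ of $\lambda_B$ satisfies $t-2t^2\le1-e^{-\lambda t}\le t$ for all $t>0$. Hence $\lambda=1$. Together with Lemma~\ref{l.return} this gives both exponential laws.

For the Poisson law we use Kallenberg's criterion~\cite[Theorem 4.7]{K}. It suffices to show, for every finite union $I$ of bounded intervals in $(0,\infty)$, that the number of visits at times in $m_BI$ has mean tending to $|I|$ and vanishes with probability tending to $e^{-|I|}$. The first holds because $m_B\mu(B)\to1$.

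For the second choose $N$ and $L$ by \eqref{choice}, so that $\limsup_n\beta\le2^{1-l}$. The set $m_BI$ lies between two unions of $|I|m_B/L+\OO(1)$ blocks of length $L$. By Lemma~\ref{l.blocks}, moving the blocks of such a union next to each other changes the probability of no visit by $\OO(2^k\beta)$. So all limit points of the probability in question are within $\OO(2^{-k}+2^{k-l})$ of $e^{-|I|}$. Let $l\to\infty$ and then $k\to\infty$.
\end{proof}

\section{Maps modelled by towers}\label{s.towers}

In this section $T$ is a Borel map of the compact metric space $X$. We say that $(X,T,\mu)$ is \emph{modelled by a tower} if there are an invertible ergodic system $(\Omega,F,\PP)$ with a countable partition $\mathcal B$ satisfying \eqref{mix}, a function $R:\Omega\to\mathbb N$ which is constant on the elements of $\mathcal B$ and has finite mean $\bar R$, and a measurable map $\pi:\Omega\to X$, such that:
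\begin{enumerate}
\item[(a)] $\pi F\omega=T^{R(\omega)}\pi\omega$ and $\mu=\bar R^{-1}\sum_{i\ge0}(T^i\pi)_*(\PP|_{\{R>i\}})$.
\item[(b)] If $F^j\omega$ and $F^j\omega'$ lie in the same element of $\mathcal B$ for each $|j|\le N$, then $d(T^i\pi\omega,T^i\pi\omega')\le\gamma_N$ for $0\le i<R(\omega)$. Here $\gamma_N$ is a decreasing sequence satisfying \eqref{D}.
\end{enumerate}
For Young towers~\cite{Y1,Y2} one takes for $F$ the natural extension of the return map to the base. The return partition is $\psi$-mixing by bounded distortion. The usual contraction assumptions, forwards along stable leaves and backwards along unstable leaves, give (b) with exponentially small $\gamma_N$. We need neither a tail estimate for $R$ nor aperiodicity.

\begin{thm}\label{t.tower}
If $(X,T,\mu)$ is modelled by a tower and $h(\mu)>0$, then $\Err(\bna)\to0$ for almost every small $\epsilon$ and almost every $x$.
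\end{thm}

\begin{proof}
By (a), $\mu$ is ergodic, so Lemma~\ref{l.BK} applies. Write $B=\bna$ and put
$$
D(\omega)=\min_{0\le i<R(\omega)}d_n(x,T^i\pi\omega),\qquad U=\{D<\epsilon\}.
$$
For $\epsilon<\epsilon_0$, almost every $x$ and large $n$, (a) gives $0<\PP(U)\le\bar R\mu(B)\le\bar Re^{-cn}$.

The orbit points that enter the definition of $D(\omega)$ have the form $T^i\pi F^j\omega$ with $0\le j<n$ and $i<R(F^j\omega)$. So by (b), $D$ oscillates by at most $\gamma_N$ on each element of $\bigvee_{j=-N}^{n+N}F^{-j}\mathcal B$. Thus Lemma~\ref{l.exp} applies to $Y_j=D\circ F^j$ with $\delta=\gamma_N$, $g=n+3N$ and $\alpha=\alpha(N)$. The proof of Theorem~\ref{t.main}(i) used only that lemma, the bound \eqref{fubini} and the exponential growth of $m$. It therefore shows that, for almost every $(\epsilon,x)$, the entry time $\tau_U$ under $F$ divided by $m_U$ converges under $\PP$ to the standard exponential law.

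The same holds under $R\PP/\bar R$, by a standard argument (cf.~\cite{Z}). Let $f$ be bounded and Lipschitz, and let $f_n=f(\tau_U/m_U)$. Since $\tau_U\circ F^j=\tau_U-j$ on $\{\tau_U>j\}$, we have $f_n\circ F^j-f_n\to0$ in probability for each $j$. So for each $J$
$$
\int Rf_n\,d\PP=\int\Big(\frac1J\sum_{j<J}R\circ F^j\Big)f_n\,d\PP+o(1).
$$
The average tends to $\bar R$ in $L^1$ as $J\to\infty$, which proves the claim.

Finally we change time as in~\cite{BSTV}. Choose $\omega$ with law $R\PP/\bar R$ and then $i$ uniformly in $\{0,\dots,R(\omega)-1\}$. The point $y=T^i\pi\omega$ has law $\mu$. Let $R_k=\sum_{j<k}R\circ F^j$. Unless $\omega\in U$, an event whose probability tends to zero,
$$
R_{\tau_U}(\omega)\le i+\tau_B(y)<R_{\tau_U+1}(\omega).
$$
Now $R_k/k\to\bar R$ almost surely and $\tau_U\to\infty$ in probability. Hence $\tau_B/(\bar Rm_U)$ converges to the standard exponential law.
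\end{proof}

\section{Counterexamples}\label{s.examples}

We now prove Theorem~\ref{t.sharp} and Theorem~\ref{t.lambda}(ii). In both constructions the points are pairs $x=(a,b)$, $y=(a',b')$ of sequences over finite alphabets, indexed by $k\ge0$, and $T$ is the shift. We specify a continuous function $r(a)\ge0$ and a continuous pseudometric $d_0$ on the full shift, and put
$$
d(x,y)=\sup_{k\ge0}2^{-k}d_0(T^kx,T^ky).
$$
This will vanish exactly when $a=a'$ and $b_k=b_k'$ for all $k$ with $r(T^ka)>0$. So $d$ is a metric on the invariant set
$$
X=\{(a,b):\ b_k=0\text{ whenever }r(T^ka)=0\}.
$$
The space $(X,d)$ is a continuous image of the full shift and hence compact, and $T$ is $2$-Lipschitz. Let $\A$ be the partition according to $(a_0,b_0)$. It is Borel, since $a$ is continuous on $X$ and $b_0$ is continuous where $r>0$. Finally,
\begin{equation}\label{ball}
y\in\bna\iff d_0(T^kx,T^ky)<\epsilon_k:=2^{(k-n+1)^+}\epsilon\quad\text{for all }k\ge0 .
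\end{equation}

\subsection{Failure of the exponential law}
We build a metric for which, infinitely often, membership in the ball is strongly influenced by one slowly varying bit of the orbit.

Let $Q=200$ and let $K>(4Q)^4$ be odd. Take letters $a_k=(a_k^1,a_k^2)\in\{0,1\}^2$ and $b_k\in\{0,\dots,Q-1\}$, and let $\mu$ be the uniform Bernoulli measure. For $i\ge1$ let $\xi_i=a_i^1+a_{2i}^2 \bmod 2$, and put
$$
u_s=\sum_{2i<s}2^{-i}\xi_i,\qquad r_s=\psi(u_s),\qquad r=\lim_s r_s,\qquad\theta_s=\sum_{i\ge s}\delta_i .
$$
The function $\psi$ and the numbers $\delta_s$ depend on the part of Theorem~\ref{t.sharp} to be proved:
\begin{enumerate}
\item[(i)] $\psi$ is the identity and $\delta_s=\min\{g_{2K^s},(s+1)^{-2}\}$;
\item[(ii)] $\psi$ is the Cantor function and $\delta_s=2^{-2K^s}$.
\end{enumerate}
In both cases $r_s$ depends only on $a_0,\dots,a_{s-1}$ and is nondecreasing in $s$. Also $r-r_s=\OO(2^{-s/4})$, and $0<r\le1$ almost surely. In particular $\mu(X)=1$.

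The sequences $(\xi_i\circ T^k)_{i\ge1}$, $k\ge0$, are pairwise independent. Indeed, consider a nonempty sum of the linear forms $\xi_i\circ T^k$ over $\mathbb F_2$, with $k$ fixed and largest index $i$. Its last variables are $a^1_{k+i}$ and $a^2_{k+2i}$, so it is nonzero and determines $k$. The forms belonging to two values of $k$ are therefore linearly independent.

Let $f_s(a)$ be the majority of the bits $a_i^1$, $K^s\le i<2K^s$. Let $s(a,a')$ be the first index at which $a$ and $a'$ differ. Put $\Psi(a,a)=r(a)$, and for $s=s(a,a')<\infty$ put
$$
\Psi(a,a')=\begin{cases}r_s(a)-\theta_s&\text{if }f_s(a)=f_s(a'),\\ r_s(a)-\theta_{s+1}&\text{if }f_s(a)\ne f_s(a').\end{cases}
$$
This function is symmetric. Let $G_N=Cg_{N+1}$ in case (i) and $G_N=C2^{-N/4}$ in case (ii), with $C$ large, and let $G_\infty=0$. Then $G_0\ge1$ and $G_N/2\le G_{N+1}\le G_N$. Define
$$
d_0(x,y)=\max\big\{G_{s(a,a')},\ \mathbf 1_{\{b_0\ne b_0'\}}\Psi(a,a')\big\}.
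$$

\begin{lemma}\label{l.metric}
The function $d_0$ is a continuous pseudometric, and $\gamma_N\le G_N$.
\end{lemma}

\begin{proof}
We claim that $|\Psi(a,a')-\Psi(a,a'')|\le G_N$ when $s(a',a'')=N$. If $s=s(a,a')<N$, then also $s(a,a'')=s$. The difference is then at most $\delta_s$, and it is zero unless $2K^s>N$. If $s\ge N$, both values lie in $[r_N(a)-\theta_N,r(a)]$. The claim follows for large $C$, using $g_n\ge g_1/n$ in case (i).

The term $G_{s(a,a')}$ satisfies the triangle inequality. Let $z=(a'',b'')$ with $b_0\ne b_0''$. By symmetry we may assume $b_0\ne b_0'$. Then
$$
\Psi(a,a'')\le\Psi(a,a')+G_{s(a',a'')}\le d_0(x,y)+d_0(y,z).
$$
If $x$ and $y$ share their first $N$ letters, then $2^{-k}d_0(T^kx,T^ky)\le2^{-k}G_{(N-k)^+}\le G_N$ for all $k$. This gives continuity and the bound on $\gamma_N$.
\end{proof}

Fix $\epsilon\in(0,1)$. Let $j_0=\min\{j:G_j<\epsilon\}$, $S=n-1+j_0$ and $t_s=2^{(j_0-s)^+}\epsilon$. In \eqref{ball} the conditions coming from $G$ say exactly that $s(a,a')\ge S$. There is no condition for $k\ge S$, because $d_0\le G_0<2^{j_0}\epsilon$. Thus $y\in\bna$ if and only if
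\begin{equation}\label{ballA}
s(a,a')\ge S,\quad\text{and}\quad b_k'=b_k\ \text{ for all }k<S\text{ with }\Psi(T^ka,T^ka')\ge t_{S-k}.
\end{equation}
For $s\ge1$ let
$$
E_s=\{a:\ r_s(a)-\theta_s<t_s\le r_s(a)-\theta_{s+1}\}.
$$
These sets are disjoint, by the monotonicity of $r_s$, $\theta_s$ and $t_s$. Call $k<S$ \emph{critical for $S$} if $T^ka\in E_{S-k}$. Call $S$ \emph{special} if it has exactly one critical index $k$, and $k\le S/2$.

\begin{lemma}\label{l.special}
If $x$ has infinitely many special $S$, then $\limsup_n\Err(\bna)>0$.
\end{lemma}

\begin{proof}
Let $S$ be special with critical index $k$, and put $s=S-k$ and $B=\bna$. Let $J$ be the set of $i<S$ with $r_{S-i}(T^ia)-\theta_{S-i}\ge t_{S-i}$. Note that $k\notin J$. Put
$$
V=\{y:\ s(a,a')\ge S,\ b_i'=b_i\text{ for }i\in J\},\qquad H=\{y:\ f_s(T^ka')\ne f_s(T^ka)\}.
$$
From \eqref{ballA} and the monotonicity of $r_s-\theta_s$ we get
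$$
V\cap\{a_S'\ne a_S\}\cap H^c\subset B\subset V,\qquad B\cap H\subset V\cap\{b_k'=b_k\}.
$$
The integer $W=1/\mu(V)$ is at most $(4Q)^{2s}$. By independence, $\mu(B)\ge3/(8W)$ and $\mu(B\cap H)\le1/(QW)$.

We have $\mu(V\cap T^{-j}V)\le4^{-j}\mu(V)$ for $1\le j\le S$, and the two sets are independent for $j>S$. So the number of visits to $B$ at times $1,\dots,W$ has mean at least $3/8$ and second moment at most $1+\frac23+1$. The Cauchy--Schwarz inequality gives $\mu(\tau_B\le W)\ge27/512$, and therefore
$$
\mu(\tau_B>W)\le19/20 .
$$

A sum of $K^s$ consecutive bits changes by at most $QW$ in $QW$ steps, and $QW=o(K^{s/2})$. By the central limit theorem, with probability $\frac12-o(1)$ the orbit stays in $H$ up to time $QW$. Such an orbit can enter $B$ only through $B\cap H$. Hence
$$
\mu(\tau_B>50W)\ge\tfrac12-o(1)-50W\mu(B\cap H)\ge\tfrac14-o(1).
$$
If $\Err(B)$ tended to zero, we would have $\mu(\tau_B>50W)=\mu(\tau_B>W)^{50}+o(1)$. This is impossible, as $(19/20)^{50}<1/10$.
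\end{proof}

\begin{lemma}\label{l.io}
If $\Sigma(\epsilon):=\sum_ss\,\mu(E_s)=\infty$, then almost every $x$ has infinitely many special $S$.
\end{lemma}

\begin{proof}
Let $s_k=s$ if $T^ka\in E_s$, and $s_k=0$ if there is no such $s$. The $s_k$ are pairwise independent. The numbers $p_k=\mu(s_k\ge k)$, $k\ge1$, have sum $\Sigma(\epsilon)=\infty$. Every $E_s$ is disjoint from $\{r<\epsilon\}$, which has some measure $p>0$.

Let $V_k$ be the event that $s_k\ge k$ and that $k$ is the only critical index for $k+s_k$. By pairwise independence,
$$
\mu(V_k)\ge\sum_{s\ge k}\mu(E_s)\Big(1-\sum_{s'}\mu(E_{s'})\Big)\ge p\,p_k,\qquad\mu(V_k\cap V_l)\le p_kp_l\quad(k\ne l).
$$
The Kochen--Stone inequality~\cite{KS} gives
$$
\mu(\limsup V_k)\ge\limsup_n\frac{(\sum_{k\le n}\mu(V_k))^2}{\sum_{k,l\le n}\mu(V_k\cap V_l)}\ge p^2 .
$$
Changing finitely many letters changes finitely many $s_k$, and so affects only finitely many $V_k$. By Kolmogorov's zero--one law, $\limsup V_k$ has full measure.
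\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
By Lemmata~\ref{l.metric}--\ref{l.io} it remains to show that $\Sigma(\epsilon)=\infty$ for the stated radii.

(i) For large $s$ we have $E_s=\{\epsilon+\theta_{s+1}\le u_s<\epsilon+\theta_s\}$. As $u_s$ is uniform on a grid of mesh at most $2^{1-s/2}$, this gives $\mu(E_s)\ge\delta_s-2^{1-s/2}$. So it suffices to show that $\sum_ss\delta_s=\infty$. If $\delta_s=g_{2K^s}$ for all large $s$, this follows from the hypothesis by condensation. Otherwise $\delta_s=(s+1)^{-2}$ for infinitely many $s$. For those $s$ the sum $\sum_{s/2\le i\le s}i\delta_i$ is bounded away from zero, because $\delta_i$ is nonincreasing.

(ii) Let $q\in(0,1)$ be a dyadic rational. The Cantor function equals $q$ on an interval. So there is a set $Z$ of positive measure on which $r_s=q$ for all $s$ beyond some index. If $i$ is large and $\epsilon\in(q-\theta_i,q)$, then $\theta_{s+1}\le q-\epsilon<\theta_s$ for some $s\ge i$. Then $Z\subset E_s$ and $\Sigma(\epsilon)\ge i\mu(Z)$. It follows that for every $M$ the set $\{\Sigma>M\}$ contains a dense open subset of $(0,1)$. Hence $\{\Sigma=\infty\}$ is residual.
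\end{proof}

\subsection{Clustering at typical centres}
A ball around a typical point can receive most of its measure from atypical words. This effect is familiar from lossy data compression~\cite{DK}. We arrange that these words occur in clusters.

Take letters $a_k\in\{0,1\}$ and $b_k\in\{-1,0,1\}$. Let $r(a)=2^{-i}$ if $a$ begins with $0^i1$, let $r(0^\infty)=0$, and put
$$
d_0(x,y)=\max\{2|a_0-a_0'|,\ |b_0r(a)-b_0'r(a')|\}.
$$
Then $\gamma_n\le2^{1-n}$.

Let $i\ge1$, $2^{-i}<\epsilon\le2^{1-i}$ and $S=n+i$. Condition \eqref{ball} forces $a_k'=a_k$ for $k<S$ and imposes nothing for $k\ge S$. If $a_k=\dots=a_{S-1}=0$, then $r(T^ka)$ and $r(T^ka')$ are at most $2^{k-S}<\epsilon_k/2$, and $b_k'$ is free. For the other $k<S$ these two values of $r$ agree. Thus $B=\bna$ is given by separate conditions on the individual letters:
$$
B=\{y:\ a_k'=a_k\text{ and }|b_k-b_k'|\,r(T^ka)<\epsilon_k\text{ for all }k<S\}.
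$$
We also regard $B$ as a subset of the full shift. Let $\Theta$ be the map that sets $b_k=0$ wherever $a_k\cdots a_{k+i}=0^i1$. Then $B^*=\Theta^{-1}B$ is obtained from $B$ by dropping the condition on $b_k'$ at each $k<n$ with $a_k\cdots a_{k+i}=0^i1$. Let $z$ be the number of these $k$ for which $b_k\ne0$. At each of them $B$ excludes the value $b_k'=-b_k$.

\begin{proof}[Proof of Theorem~\ref{t.lambda}(ii)]
We may assume $\bar\alpha\le1$. Let $(i_j)_{j\ge1}$ take every positive integer value infinitely often. We construct two-sided stationary processes with laws $\mu_j$, starting from the uniform Bernoulli measure $\mu_0$. Each $\mu_j$ will have two properties:
\begin{itemize}
\item For some $R_j$, sets of sites at distance more than $R_j$ are independent.
\item For some $\eta_j\in(0,1)$, each letter has conditional probability at least $\eta_j$ at each site, given all the other sites.
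\end{itemize}

\emph{Stage $j$.} Write $i=i_j$, $\eta=\eta_{j-1}$, $R=R_{j-1}$ and $C=\eta^{-2i-R}$. Fix an integer $K\ge7Cj$. For an integer $n=n_j>R+i$ put
$$
\ell=\ell_j=3Kn,\qquad p=p_j=\frac{2^{-j}\bar\alpha(6\ell)}{21\ell}.
$$
Since $\bar\alpha$ is subexponential, we can take $n$ so large that $(2/p)(1-\eta)^{n/j}\le1/j$.

Mark sites independently with probability $p$, and discard every mark that has another mark within distance $2\ell$. The remaining marks have density $p'=p(1-p)^{4\ell}\ge p/2$. Starting at each of them, overwrite a block of $\ell$ letters by $K$ copies of a word $w$. Here $w$ is a sample of length $3n$ from $\Theta_*\mu_{j-1}$, drawn independently for each mark. Call the resulting law $\nu$. Finally, replace each letter independently, with a small positive probability, by a uniformly chosen letter. This last step, the noise, gives a law $\mu_j$ with both properties.

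\emph{The estimate at stage $j$.} Let $B$ be a ball as above, with these $i$ and $n$, and suppose that $z\ge n/j$. Put $v=\mu_{j-1}(B^*)$ and note that $S\le2n$. We condition on the marks and distinguish three positions of the window $[0,S)$.

If the window lies in one copy of $w$, then $B$ has probability $v$.

If it meets no block, the probability is $\mu_{j-1}(B)\le(1-\eta)^zv$, by the second property.

Otherwise the window splits into two intervals $I_1,I_2$, each lying in one copy of $w$ or outside all blocks. Their contents are independent. This includes the case of two copies of the same $w$, since the two portions of $w$ are at distance at least $n>R+i$. Write $B|_I$ for the conditions that $B$ imposes on $I$. The set $\Theta^{-1}(B|_I)$ satisfies the conditions $B^*|_I$ except possibly at the last $i$ sites of $I$. So the probability is at most
$$
\eta^{-2i}\mu_{j-1}(B^*|_{I_1})\,\mu_{j-1}(B^*|_{I_2})\le Cv .
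$$
For this inequality, drop the conditions at the first $R$ sites of $I_2$, use independence, and reinstate them at a cost of $\eta^{-R}$.

At least $Kn$ positions of a block put the window in a single copy of $w$. So $\nu(B)\ge Knp'v$. If the window and its translate by $3n$ lie in the same block, then $y\in B$ implies $\tau_B(y)\le3n$. At most $7n$ other positions of a block meet the window. Hence
$$
\frac{\nu(B\cap\{\tau_B>3n\})}{\nu(B)}\le\frac{7np'C+(1-\eta)^{n/j}}{Knp'}\le\frac2j .
$$
This concerns finitely many sets $B$ and finitely many sites. We choose the noise from stage $j$ on so small, and the later $n_{j'}$ so large (which makes $\ell_{j'}p_{j'}$ small), that the bound persists with $3/j$ in place of $2/j$. We also make the noise probabilities summable. Each site is then almost surely changed only finitely often. Let $\mu$ be the law of the limit process.

\emph{Mixing.} The final letter at a site is determined by the initial letter and the noise at that site, and by the marks and words of each stage $j$ within distance $3\ell_j$. Given $k$, erase the stage $j$ marks in $[-3\ell_j,3\ell_j]$ for every $j$ with $6\ell_j>k$. The letters at sites $\le0$ and those at sites $>k$ then depend on disjoint sets of independent variables. The erasure changes something with probability at most
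$$
\sum_{j:\,6\ell_j>k}7\ell_jp_j\le\bar\alpha(k)/3 .
$$
So \eqref{mix} holds with $\bar\alpha(k)$, and $\mu$ is ergodic. Any finite set of sites is left untouched at all stages with positive probability, independently of the initial letters. Hence every word has positive measure, and by ergodicity $\mu(X)=1$.

\emph{Conclusion.} Fix $\epsilon<\min\{1,\epsilon_0\}$ and the corresponding $i$. By the ergodic theorem, $z/n$ has a positive limit for almost every $x$. So for all large $j$ with $i_j=i$ the ball $B=B_{\epsilon,n_j}(x)$ satisfies $\mu_B(\tau_B>3n_j)\le3/j$. By \eqref{kac},
$$
1-e^{-1}\le\mu(\tau_B\le m_B)\le3n_j\mu(B)+\frac3{j\lambda_B}.
$$
Since $n_j\mu(B)\to0$ by Lemma~\ref{l.BK}, it follows that $\lambda_B\to0$ along these $j$.
\end{proof}

\end{document}
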